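\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label={(\roman*)}}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\doteq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

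\title{Extended link signatures via cochain matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimasoni, Ferretti and Popova proved that the extended signature of a colored link is locally constant along the strata defined by a renormalized Alexander module, and that it is a concordance invariant on a dense subset of the torus. We derive both results from one rank computation for a Hermitian matrix built from simplicial cochains. The argument needs no spectral sequence, $\rho$-invariant or Maslov index, and it removes a restriction from the statement on the nullity. We also give a short computation of the multivariable Hosokawa polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Levine--Tristram signature} and \emph{nullity}~\cite{Lev69,Tri} of an oriented link in~$S^3$ are integer-valued functions on~$S^1\setminus\{1\}$. Two of their basic properties are that the signature can only jump at roots of the Alexander polynomial, and that both are concordance invariants at suitable points of the circle~\cite{NP}.

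Both properties persist for \emph{$\mu$-colored links}, that is, oriented links partitioned into non-empty sublinks~$L=L_1\cup\dots\cup L_\mu$, whose signature and nullity are defined on~$(S^1\setminus\{1\})^\mu$; see~\cite{CF,CNT}. Cimasoni, Markiewicz and Politarczyk~\cite{CMP} extended these functions to maps
\[
\sigma_L,\eta_L\colon\T^\mu=(S^1)^\mu\longrightarrow\Z\,,
\]
using a closed $3$-manifold~$M_L$ that contains the link exterior. Cimasoni, Ferretti and Popova~\cite{CFP} then established the two properties for the extensions. The purpose of this note is to give short and elementary proofs of their results, which we now state.

\medskip

Set~$\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ and~$\one=(1,\dots,1)$, and write~$\de$ for equality up to units of~$\Lambda$. Let~$\T^\mu_\circ$ stand for~$\T^\mu\setminus\{\one\}$ if~$\mu>1$, and for the whole circle if~$\mu=1$. The elementary ideals~$\E_r$ of the module~$\A(L)=H_1(M_L;\Lambda)$ define a finite filtration~$\T^\mu_\circ=\Sigma_0(L)\supset\Sigma_1(L)\supset\dots\supset\Sigma_\ell(L)=\emptyset$ by
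\[
\Sigma_r(L)=\{\omega\in\T^\mu_\circ\mid p(\omega)=0\text{ for all }p\in\E_r(\A(L))\}\,.
\]

\begin{thm}
\label{thm:main}
For every $\mu$-colored link~$L$ and every~$r\ge0$, the nullity~$\eta_L$ equals~$r$ on~$\Sigma_r(L)\setminus\Sigma_{r+1}(L)$, and the signature~$\sigma_L$ is constant on each connected component of this set.
\end{thm}

This is~\cite[Theorem~4.1]{CFP}, except that the assertion on the nullity is made there only when at most two coordinates of~$\omega$ equal~$1$; see Remark~\ref{rem:nullity}.

The open stratum is described by the \emph{Hosokawa polynomial}~$\widetilde\Delta_L$, a greatest common divisor of~$\E_1(\A(L))$. Let~$\Delta_L$ denote the Alexander polynomial of the colored link, and~$|L|$ its number of components. The next statement combines Theorem~1.1 and Proposition~3.3 of~\cite{CFP}.

\begin{thm}
\label{thm:Hosokawa}
The signature~$\sigma_L$ is constant on each connected component of the complement in~$\T^\mu_\circ$ of the zeros of~$\widetilde\Delta_L$. Moreover,~$\widetilde\Delta_L\de\Delta_L/(t-1)^{|L|-1}$ if~$\mu=1$, while for~$\mu>1$,
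\[
\widetilde\Delta_L\de\prod_{i=1}^\mu(t_i-1)^{\nu_i}\,\Delta_L\,,\qquad\text{where}\quad
\nu_i=\Big(\sum_{K\subset L_i,\ K'\subset L\setminus L_i}|\lk(K,K')|\Big)-|L_i|\,.
\]
\end{thm}

Finally, let~$\T^\mu_!$ be the set of~$\omega\in\T^\mu$ such that~$p(\omega)\neq0$ for all~$p\in\Lambda$ with~$p(\one)=\pm1$. The third result is~\cite[Theorem~1.2]{CFP}.

\begin{thm}
\label{thm:conc}
Topologically concordant $\mu$-colored links have the same extended signature and the same extended nullity at every point of~$\T^\mu_!$.
\end{thm}

The proofs rest on two observations. First, the twisted signature of \emph{any} compact oriented $4$-manifold over~$\Z^\mu$ is the signature of a Hermitian matrix that is continuous on all of~$\T^\mu$, and whose rank depends on~$\omega$ only through the twisted Betti numbers of the boundary (Proposition~\ref{prop:matrix}). Second, the $4$-manifold defining~$\sigma_L$ has some unwanted $3$-tori in its boundary, but these cancel against those of a conjugate copy, because inversion reverses the orientation of the $3$-torus. Theorem~\ref{thm:main} follows at once. Theorem~\ref{thm:conc} follows by applying the same proposition to a closed manifold.

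\medskip

Let us compare this with earlier work. In~\cite{CFP}, Theorem~\ref{thm:main} is obtained from the universal coefficient spectral sequence, from the freeness results of~\cite[Appendix~B]{CMP}, and from Traldi's estimates on elementary ideals. Theorem~\ref{thm:conc} is obtained there from $\rho$-invariants, Wall's non-additivity theorem and a Maslov index computation. The assertion on~$\sigma_L$ in Theorem~\ref{thm:main} can also be deduced from Levine's theorem on the piecewise continuity of $\rho$-invariants~\cite{Lev94}, which relies on the spectral theory of the signature operator. None of these results is invoked below. From~\cite{CMP} we take only the construction of the invariants and the two facts that make it well defined; they are stated in Section~\ref{sub:ext}, and are used in~\cite{CFP} as well.

Several ingredients are borrowed. The matrix in Proposition~\ref{prop:matrix} is a twisted version of the one that Ranicki and Sullivan~\cite{RS} introduced for the ordinary signature. The homology cobordism argument in Section~\ref{sec:conc} follows Nagel and Powell~\cite{NP}, who treated~$\mu=1$, and the cobordism itself appears in~\cite{CFP}. Section~\ref{sec:Hosokawa} uses the classical relation between torsion and Alexander polynomials due to Milnor and Turaev~\cite{Tur} (see also~\cite{McM}); torsion already enters one step of the computation in~\cite{CFP}. We are not aware of an earlier use of the rank formula or of the doubling argument in this context.

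\medskip

Section~\ref{sec:background} fixes notation and recalls the definitions. Section~\ref{sec:Hosokawa} identifies the strata and computes~$\widetilde\Delta_L$. Theorems~\ref{thm:main} and~\ref{thm:Hosokawa} are proved in Section~\ref{sec:cont}, and Theorem~\ref{thm:conc} in Section~\ref{sec:conc}.

\section{Background on the extended invariants}
\label{sec:background}

This section collects the standard material that we need. Manifolds are topological, compact and oriented, but need not be connected.

\subsection{Twisted coefficients}
\label{sub:twisted}

A space \emph{over~$\Z^\mu$} is a space~$Y$ with a class~$\varphi\in H^1(Y;\Z^\mu)=\operatorname{Hom}(H_1(Y),\Z^\mu)$. By Mayer--Vietoris, classes on two pieces that agree on the intersection extend to the union. If~$Y$ is a finite complex, the cellular chains of its $\Z^\mu$-cover form a finite free $\Lambda$-complex, with homology~$H_*(Y;\Lambda)$. Evaluating the boundary matrices at~$\omega\in\T^\mu$ gives~$H_*(Y;\C^\omega)$. The same applies to cohomology and to pairs. It also applies to manifolds: a manifold, paired with any union of its boundary components, is homotopy equivalent to a finite simplicial pair~\cite{West}.

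We write~$b_i(Y,\omega)=\dim H_i(Y;\C^\omega)=\dim H^i(Y;\C^\omega)$ and
\[
n_Y(\omega)=b_1(Y,\omega)-b_0(Y,\omega)\,.
\]
If~$Y$ has one vertex and~$g$ edges, and~$J$ is the matrix of~$\partial_2\colon C_2\to C_1=\Lambda^g$, then
\begin{equation}
\label{eq:n}
n_Y(\omega)=g-1-\rank J(\omega)\,.
\end{equation}

For a $4$-manifold~$W$ over~$\Z^\mu$, let~$\sigma_\omega(W)$ and~$\eta_\omega(W)$ be the signature and nullity of the Hermitian intersection form on~$H_2(W;\C^\omega)$. Thus~$\sigma_\one(W)$ is the ordinary signature. Poincar\'e duality identifies this form with
\[
(x,y)\longmapsto\langle x\cup\overline y,[W]\rangle\qquad\text{on }H^2(W,\partial W;\C^\omega)\,.
\]
Its rank is that of~$H^2(W,\partial W;\C^\omega)\to H^2(W;\C^\omega)$, and its nullity is the dimension of the kernel of~$H_1(\partial W;\C^\omega)\to H_1(W;\C^\omega)$. It vanishes on the image of~$H_2(\partial W;\C^\omega)$. We use two further facts.
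\begin{itemize}
\item \emph{Conjugation.} Replacing~$\varphi$ by~$-\varphi$ amounts to replacing~$\omega$ by~$\overline\omega$. This conjugates all matrices, so it changes neither~$n_Y(\omega)$ nor~$\sigma_\omega(W)$.
\item \emph{Novikov additivity.} If two $4$-manifolds are glued along a union of boundary components, compatibly with the orientations and with the classes in~$H^1(\,\cdot\,;\Z^\mu)$, then their signatures~$\sigma_\omega$ add. The proof in~\cite[Proposition~7.1]{AS} uses only duality and exact sequences, and holds for any unitary coefficients; see also~\cite[Section~2.3]{CNT}.
\end{itemize}

\subsection{The generalized Seifert surgery}
\label{sub:ML}

Let~$X_L$ be the exterior of~$L$, viewed over~$\Z^\mu=\langle t_1,\dots,t_\mu\rangle$ by sending the meridians of~$L_i$ to~$t_i$. For each component~$K\subset L_i$, let~$D_K^\circ$ be a disc with~$\sum_{K'\subset L\setminus L_i}|\lk(K,K')|$ holes. For each pair~$K,K'$ of components of distinct colors, glue~$|\lk(K,K')|$ inner boundary tori of~$D_K^\circ\times S^1$ to as many inner boundary tori of~$D_{K'}^\circ\times S^1$ by~$(x,y)\mapsto(y^{-\varepsilon},x^{-\varepsilon})$, where~$\varepsilon$ is the sign of~$\lk(K,K')$. The resulting manifold~$P_L$ depends only on the colors and linking numbers. Set
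\[
M_L=X_L\cup-P_L\,.
\]
Here the $S^1$-factor of~$D_K^\circ\times S^1$ is matched with a meridian of~$K\subset L_i$, and the outer circle of~$D_K^\circ$ with the \emph{Seifert longitude}~$\ell_K$, characterized by~$\lk(\ell_K,L_i)=0$. The class on~$X_L$ extends to~$M_L$ by~\cite[Lemma~2.11]{CMP}. Any such extension~$\varphi$ is called \emph{meridional}, and we fix one. Note that~$\varphi\colon H_1(M_L)\to\Z^\mu$ is onto.

\subsection{Extended signatures and nullities}
\label{sub:ext}

The class~$\varphi_*[M_L]\in H_3(\Z^\mu)$ is cancelled by adding to~$L$ a number~$m$ of distant, suitably colored and oriented Borromean rings, which depend only on this class. The resulting link~$L^\#$ satisfies
\[
M_{L^\#}=M_L\,\#\,T_1\,\#\cdots\#\,T_m
\]
over~$\Z^\mu$, where each~$T_a$ is a $3$-torus whose circle factors are sent to three of the~$t_i$. From surfaces~$F\subset B^4$ bounded by~$L^\#$, the authors of~\cite{CMP} construct a connected $4$-manifold~$W_F$ with boundary~$M_{L^\#}$, together with an isomorphism~$\Phi\colon\pi_1(W_F)\to\Z^\mu$ extending the class on the boundary.

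\begin{definition}
Let~$m(\omega)$ be the number of tori~$T_a$ on which~$\C^\omega$ is trivial. The \emph{extended signature} and \emph{nullity} of~$L$ are
\[
\sigma_L(\omega)=\sigma_\omega(W_F)\qquad\text{and}\qquad\eta_L(\omega)=\eta_\omega(W_F)-m-2m(\omega)\,.
\]
\end{definition}

The following two facts are established in~\cite{CMP} in order to justify this definition (see Theorem~4.4 there, its proof, and the proof of Lemma~A.6).
\begin{enumerate}[label=(\alph*)]
\item\label{fact:a} The functions~$\sigma_L$ and~$\eta_L$ do not depend on the choices made, including that of~$\varphi$.
\item\label{fact:b} The ordinary signature~$\sigma_\one(W_F)$ is determined by the colors and linking numbers of the components of~$L^\#$.
\end{enumerate}
The next formula is also in~\cite{CMP}; we include its short proof.

\begin{lem}
\label{lem:nullity}
We have~$\eta_L(\omega)=n_{M_L}(\omega)$ for~$\omega\ne\one$, and~$\eta_L(\one)=n_{M_L}(\one)+1-\mu$. In particular,~$\eta_L=n_{M_L}$ on~$\T^\mu_\circ$.
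\end{lem}

\begin{proof}
The fundamental group of a connected sum of $3$-manifolds is a free product, so~\eqref{eq:n} gives~$n_{Y\#Y'}=n_Y+n_{Y'}+1$. Also,~$n_{T_a}(\omega)$ equals~$2$ if~$\C^\omega$ is trivial on~$T_a$, and~$0$ otherwise. Hence~$n_{\partial W_F}(\omega)=n_{M_L}(\omega)+m+2m(\omega)$. If~$\omega\neq\one$, then~$H_1(W_F;\C^\omega)=H_1(\Z^\mu;\C^\omega)=0$ and~$b_0(\partial W_F,\omega)=0$, so~$\eta_\omega(W_F)=n_{\partial W_F}(\omega)$. If~$\omega=\one$, then~$H_1(\partial W_F;\C)$ maps onto~$H_1(W_F;\C)=\C^\mu$, so~$\eta_\one(W_F)=n_{\partial W_F}(\one)+1-\mu$.
\end{proof}

It is convenient to split off the tori. Let~$W_L$ be obtained from~$W_F$ by attaching a $3$-handle along each of the~$m$ connected sum spheres, and set~$T_L=T_1\sqcup\dots\sqcup T_m$. The fundamental group is unchanged, and~$H_2(W_F;\C^\omega)\to H_2(W_L;\C^\omega)$ is onto and preserves intersection forms. Therefore,
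\begin{equation}
\label{eq:WL}
\partial W_L=M_L\sqcup T_L\qquad\text{and}\qquad\sigma_\omega(W_L)=\sigma_L(\omega)\quad\text{for all }\omega\in\T^\mu\,.
\end{equation}

\section{Strata and Hosokawa polynomials}
\label{sec:Hosokawa}

In this section, we identify the strata with the level sets of~$n_{M_L}$, and we compute~$\widetilde\Delta_L$. Only Lemma~\ref{lem:module}(i) is needed for Theorem~\ref{thm:main}.

For a $\Lambda$-module~$H$ presented with~$s$ generators,~$\E_r(H)$ is the ideal generated by the minors of size~$s-r+1$ of a presentation matrix; it is~$0$ for~$r\le0$ and~$\Lambda$ for~$r>s$. Thus~$\E_r(H)$ vanishes at~$\omega$ if and only if~$\dim H\otimes_\Lambda\C^\omega\ge r$. Let~$\Delta_Y$ be a greatest common divisor of~$\E_1(H_1(Y;\Lambda))$, so that~$\Delta_L=\Delta_{X_L}$ and~$\widetilde\Delta_L=\Delta_{M_L}$. Let~$I=(t_1-1,\dots,t_\mu-1)$ be the augmentation ideal.

\begin{lem}
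\label{lem:module}
Let~$Y$ and~$J$ be as in~\eqref{eq:n}, with~$\varphi\colon H_1(Y)\to\Z^\mu$ onto.
\begin{enumerate}
\item For all~$\omega\in\T^\mu_\circ$, we have~$\dim H_1(Y;\Lambda)\otimes_\Lambda\C^\omega=n_Y(\omega)$.
\item The polynomial~$\Delta_Y$ is a greatest common divisor of the minors of size~$g-1$ of~$J$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of~$\partial_1$ is~$I$, so there is an exact sequence
\[
0\longrightarrow H_1(Y;\Lambda)\longrightarrow\coker J\longrightarrow I\longrightarrow0\,.
\]
Let~$\mathfrak p\subset\Lambda$ be either the kernel of evaluation at some~$\omega\in\T^\mu_\circ$, or a prime of height one. The localization~$I_{\mathfrak p}$ is free of rank one, since~$I$ is principal if~$\mu=1$, and~$I\not\subset\mathfrak p$ if~$\mu>1$. Hence~$(\coker J)_{\mathfrak p}\simeq H_1(Y;\Lambda)_{\mathfrak p}\oplus\Lambda_{\mathfrak p}$. In the first case, tensoring with~$\C^\omega$ and using~\eqref{eq:n} gives~(i). The second case shows that~$\E_1(H_1(Y;\Lambda))$ and~$\E_2(\coker J)$ agree at every prime of height one, which gives~(ii).
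\end{proof}

Applied to~$M_L$, the first point yields
\begin{equation}
\label{eq:strata}
\Sigma_r(L)=\{\omega\in\T^\mu_\circ\mid n_{M_L}(\omega)\ge r\}\,.
\end{equation}

Now let~$\tau(Y)$ be the Reidemeister torsion of~$Y$ over the field of fractions~$Q$ of~$\Lambda$, set to zero if~$Y$ is not $Q$-acyclic. We use the conventions and the following basic properties from~\cite[Chapters~I and~II]{Tur}. The torsion is well defined up to units of~$\Lambda$, and is invariant under homeomorphisms and collapses. If~$Y_1\cap Y_2$ is $Q$-acyclic, then
\begin{equation}
\label{eq:glue}
\tau(Y_1\cup Y_2)\,\tau(Y_1\cap Y_2)\de\tau(Y_1)\,\tau(Y_2)\,.
\end{equation}
If~$S$ is a finite complex and the second factor of~$S\times S^1$ is sent to~$t_i$, then
\begin{equation}
\label{eq:product}
\tau(S\times S^1)\de(t_i-1)^{-\chi(S)}\,,
\end{equation}
since each $k$-cell of~$S$ contributes the complex~$Q\xrightarrow{t_i-1}Q$ in degrees~$k+1$ and~$k$.

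\begin{prop}
\label{prop:Hosokawa}
The polynomial~$\widetilde\Delta_L$ is given by the formulas of Theorem~\ref{thm:Hosokawa}, and its set of zeros in~$\T^\mu_\circ$ is~$\Sigma_1(L)$.
\end{prop}

\begin{proof}
Let~$Y$ be~$M_L$ or~$X_L$. We first arrange for its chain complex to have the form
\[
\Lambda\xrightarrow{\ v\ }\Lambda^g\xrightarrow{\ J\ }\Lambda^g\xrightarrow{\ u\ }\Lambda\,,
\]
where the entries of the row~$u$ generate~$I$. For~$M_L$, use a Heegaard splitting; turning it upside down shows that the entries of the column~$v$ generate~$I$ too. The exterior~$X_L$ has Euler characteristic zero, and collapses to a $2$-complex with one vertex,~$g$ edges and~$g-1$ faces. Adding a cancelling pair of cells of dimensions~$2$ and~$3$ gives the above form with~$v=(0,\dots,0,1)^T$. So the entries of the matrix~$vu$ generate~$I^e$, where~$e=2$ for~$M_L$ and~$e=1$ for~$X_L$.

We claim that the adjugate of~$J$ satisfies~$\adj J\de\tau(Y)\,vu$. If~$\rank J<g-1$, both sides vanish. Otherwise, the complex is $Q$-acyclic, the kernel of~$J$ is spanned by~$v$, and its left kernel by~$u$. As~$J\adj J=(\adj J)J=0$, we get~$\adj J=\tau'\,vu$ for some~$\tau'\in Q$. Choose~$j,k$ with~$u_jv_k\neq0$, and let~$J_{jk}$ be~$J$ without its $j$th row and $k$th column. Then~$\tau'=\pm\det J_{jk}/(u_jv_k)$, which is the torsion of the complex~\cite[Theorem~2.2]{Tur}. This proves the claim.

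The minors of size~$g-1$ of~$J$ therefore generate~$\tau(Y)I^e$, and Lemma~\ref{lem:module}(ii) gives
\begin{equation}
\label{eq:tau}
\Delta_Y\de\tau(Y)\quad\text{if }\mu>1\,,\qquad\Delta_Y\de(t-1)^e\,\tau(Y)\quad\text{if }\mu=1\,.
\end{equation}
For~$Y=M_L$, these minors thus generate~$\widetilde\Delta_LI^2$ if~$\mu>1$, and~$(\widetilde\Delta_L)$ if~$\mu=1$. So they all vanish at~$\omega\in\T^\mu_\circ$ exactly when~$\widetilde\Delta_L(\omega)=0$. By~\eqref{eq:n} and~\eqref{eq:strata}, they all vanish exactly when~$\omega\in\Sigma_1(L)$. This is the second assertion.

Finally,~$M_L$ is built from~$X_L$ by attaching the pieces~$D_K^\circ\times S^1$ one at a time along boundary tori, which have torsion~$1$ by~\eqref{eq:product}. Since~$\nu_i=-\sum_{K\subset L_i}\chi(D_K^\circ)$, equations~\eqref{eq:glue} and~\eqref{eq:product} give
\[
\tau(M_L)\de\tau(X_L)\prod_{i=1}^\mu(t_i-1)^{\nu_i}\,.
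\]
Together with~\eqref{eq:tau}, and with~$\nu_1=-|L|$ when~$\mu=1$, this yields both formulas.
\end{proof}

\section{Piecewise continuity}
\label{sec:cont}

We begin with the rank computation on which the remaining proofs rely. It involves no assumption on the fundamental group.

\begin{prop}
\label{prop:matrix}
For any $4$-manifold~$W$ over~$\Z^\mu$, there are an integer~$c$ and a continuous family of Hermitian matrices~$H(\omega)$ such that, for all~$\omega\in\T^\mu$,
\[
\sign H(\omega)=\sigma_\omega(W)\qquad\text{and}\qquad\rank H(\omega)=c-n_{\partial W}(\omega)\,.
\]
\end{prop}

\begin{proof}
Replace~$(W,\partial W)$ by a homotopy equivalent finite simplicial pair with ordered vertices, and choose a relative cycle~$z$ representing~$[W]$. Choosing lifts of the simplices identifies the space~$C^i$ of relative cochains with coefficients in~$\C^\omega$ with a space~$\C^{c_i}$ independent of~$\omega$. The coboundary~$d\colon C^2\to C^3$ and the sesquilinear form~$\langle x\cup\overline y,z\rangle$ on~$C^2$ then have matrices whose entries are Laurent polynomials in~$\omega$. Let~$B$ be the Hermitian part of the latter matrix, and set
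\[
H(\omega)=\begin{pmatrix}B&d^*\\ d&0\end{pmatrix}.
\]

Fix~$\omega$, and omit the coefficients~$\C^\omega$ from the notation. The restriction~$B_0$ of~$B$ to~$\ker d$ is the pullback of the intersection form under the surjection~$\ker d\to H^2(W,\partial W)$. So~$B_0$ has signature~$\sigma_\omega(W)$, and has the same rank as the map~$j\colon H^2(W,\partial W)\to H^2(W)$. In bases adapted to the kernel and image of~$d$, the matrix~$H(\omega)$ becomes
\[
\begin{pmatrix}B_0&*&0&0\\ *&*&\mathrm{Id}&0\\ 0&\mathrm{Id}&0&0\\ 0&0&0&0\end{pmatrix},
\]
where~$\mathrm{Id}$ has size~$\rank d$. The starred blocks are cleared by a congruence using the third row and column. Hence
\[
\sign H(\omega)=\sigma_\omega(W)\qquad\text{and}\qquad\rank H(\omega)=\rank j+2\rank d\,.
\]

It remains to take two Euler characteristics. Put~$h_i=\dim H^i(W,\partial W)$. Then~$h_i=0$ for~$i>4$, and~$\dim H^i(W)=h_{4-i}$ by duality. The exact sequence of the pair, truncated as
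\[
0\to H^0(W,\partial W)\to H^0(W)\to\dots\to H^1(\partial W)\to H^2(W,\partial W)\to\im j\to0\,,
\]
gives
\[
\rank j=h_0-h_1+h_2+h_3-h_4-n_{\partial W}(\omega)=\sum_{i\ge0}(-1)^ic_i+2(h_3-h_4)-n_{\partial W}(\omega)\,.
\]
The truncated complex~$0\to\im d\to C^3\to C^4\to\cdots$ gives
\[
\rank d=(c_3-c_4+\cdots)-(h_3-h_4)\,.
\]
The terms~$h_3-h_4$ cancel in~$\rank j+2\rank d$, and the~$c_i$ do not depend on~$\omega$.
\end{proof}

\begin{cor}
\label{cor:const}
The function~$\omega\mapsto\sigma_\omega(W)$ is constant on every connected subset of~$\T^\mu$ on which~$n_{\partial W}$ is constant. In particular, it is constant on~$\T^\mu$ if~$W$ is closed.
\end{cor}

\begin{proof}
The numbers of positive and of negative eigenvalues of~$H(\omega)$ are lower semicontinuous. On such a subset their sum is constant, so each of them is locally constant.
\end{proof}

The closed case is well known; see~\cite[Proposition~2.10]{CNT} for a proof by bordism.

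\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:strata}, the stratum~$\Sigma_r(L)\setminus\Sigma_{r+1}(L)$ is the subset of~$\T^\mu_\circ$ where~$n_{M_L}=r$. The assertion on the nullity is therefore Lemma~\ref{lem:nullity}.

For the signature, take two copies of~$W_L$ with the same orientation, the first endowed with~$\Phi$ and the second with~$-\Phi$. On each $3$-torus of~$T_L$, the inversion~$x\mapsto x^{-1}$ reverses the orientation and acts by~$-1$ on~$H^1$. Gluing the two copies along~$T_L$ by this map thus produces an oriented $4$-manifold~$Z$ over~$\Z^\mu$, with
\[
\partial Z=(M_L,\varphi)\sqcup(M_L,-\varphi)\,.
\]
By~\eqref{eq:WL}, Novikov additivity and conjugation, we have
\[
\sigma_\omega(Z)=2\sigma_L(\omega)\qquad\text{and}\qquad n_{\partial Z}(\omega)=2n_{M_L}(\omega)\,.
\]
Now apply Corollary~\ref{cor:const} to~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hosokawa}]
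Combine Proposition~\ref{prop:Hosokawa} with the case~$r=0$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
\label{rem:nullity}
In~\cite[Remark~4.6]{CFP}, the split union~$L$ of the $3$-colored Borromean rings and an unknot of a fourth color is proposed as a counterexample to the unrestricted assertion on the nullity. Indeed,~$\eta_L(\omega)=3$ at~$\omega=(1,1,1,\omega_4)$ with~$\omega_4\ne1$. However, the module~$\A(L)$ is not the augmentation ideal, as stated there. Writing~$\mathfrak a=(t_1-1,t_2-1,t_3-1)$, the Mayer--Vietoris sequence of the connected sum~$M_L=(S^1)^3\,\#\,(S^1\times S^2)$ gives
\[
\A(L)\simeq\ker\big(\Lambda\to\Lambda/\mathfrak a\oplus\Lambda/(t_4-1)\big)=(t_4-1)\,\mathfrak a\simeq\mathfrak a\,.
\]
As~$\dim\mathfrak a\otimes_\Lambda\C^\omega=3$, the point~$\omega$ lies in~$\Sigma_3(L)\setminus\Sigma_4(L)$, in agreement with Theorem~\ref{thm:main}.
\end{rem}

\section{Concordance invariance}
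\label{sec:conc}

A \emph{concordance} from~$L$ to~$L'$ is a union of disjoint locally flat oriented annuli in~$S^3\times[0,1]$, which join the components of~$L\times\{0\}$ to those of~$L'\times\{1\}$ and respect colors and orientations. The set~$\T^\mu_!$ enters through the following known lemma~\cite{COT,NP,CNT}, whose proof we recall.

\begin{lem}
\label{lem:acyclic}
If a finite pair~$(U,Y)$ over~$\Z^\mu$ satisfies~$H_*(U,Y;\Z)=0$, then~$H_*(U,Y;\C^\omega)=0$ for all~$\omega\in\T^\mu_!$.
\end{lem}

\begin{proof}
Choose a chain contraction of~$C_*(U,Y;\Z)$, and view its integer matrices as a map~$s$ of degree one on~$C_*(U,Y;\Lambda)$. The chain map~$f=\partial s+s\partial$ evaluates to the identity at~$\one$. In each degree, its determinant therefore takes the value~$1$ at~$\one$, and so does not vanish at~$\omega$. Thus~$f(\omega)$ is a null-homotopic automorphism of~$C_*(U,Y;\C^\omega)$, and this complex is acyclic.
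\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
A concordance~$C$ from~$L$ to~$L'$ has a tubular neighborhood~\cite[Section~9.3]{FQ}, which we identify with~$\nu(L)\times[0,1]$. Let~$X_C$ be its exterior. The Mayer--Vietoris sequence for~$S^3\times[0,1]$ relative to either end gives
\[
H_*(X_C,X_L;\Z)=H_*(X_C,X_{L'};\Z)=0\,.
\]
The resulting isomorphism~$H_1(X_L)\simeq H_1(X_{L'})$ sends~$\gamma\times\{0\}$ to~$\gamma\times\{1\}$ for every curve~$\gamma\subset\partial\nu(L)$. It matches the bases of meridians, so it preserves the linking numbers of such curves with the components. Consequently,~$L$ and~$L'$ have the same linking numbers, their Seifert longitudes correspond, and~$P_L=P_{L'}$. Gluing along~$\partial\nu(L)\times[0,1]$, we obtain an oriented cobordism
\[
U=X_C\cup(P_L\times[0,1])
\]
from~$M_L$ to~$M_{L'}$. Mayer--Vietoris again gives~$H_*(U,M_L;\Z)=H_*(U,M_{L'};\Z)=0$. Hence~$\varphi$ extends over~$U$, and restricts to a meridional class~$\varphi'$ on~$M_{L'}$. By~\ref{fact:a}, we may use~$\varphi'$ to compute the invariants of~$L'$.

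Let~$\omega\in\T^\mu_!$. By Lemma~\ref{lem:acyclic}, the inclusions induce isomorphisms
\[
H_*(M_L;\C^\omega)\simeq H_*(U;\C^\omega)\simeq H_*(M_{L'};\C^\omega)\,.
\]
So~$\eta_L(\omega)=\eta_{L'}(\omega)$ by Lemma~\ref{lem:nullity}. Moreover,~$H_2(U;\C^\omega)$ comes from the boundary, so~$\sigma_\omega(U)=0$.

The cobordism~$U$ also shows that~$\varphi_*[M_L]=\varphi'_*[M_{L'}]$ in~$H_3(\Z^\mu)$. The same Borromean rings are therefore added to~$L$ and to~$L'$, and~$T_L=T_{L'}$ over~$\Z^\mu$. Gluing along~$M_L$,~$M_{L'}$ and~$T_L$, we get a closed $4$-manifold
\[
N=W_L\cup U\cup-W_{L'}
\]
over~$\Z^\mu$. By~\eqref{eq:WL} and Novikov additivity,~$\sigma_\omega(N)=\sigma_L(\omega)-\sigma_{L'}(\omega)$ for all~$\omega\in\T^\mu_!$. The left-hand side does not depend on~$\omega$ by Corollary~\ref{cor:const}. The right-hand side vanishes at~$\one\in\T^\mu_!$ by~\ref{fact:b}, since~$L^\#$ and~$(L')^\#$ have the same colors and linking numbers. Hence~$\sigma_L=\sigma_{L'}$ on~$\T^\mu_!$.
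\end{proof}

\end{document}
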